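\documentclass[prd,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\def\pd{\partial}
\def\e{\epsilon}
\def\D{\Delta}
\def\E{\mathbb{E}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\def\re{\operatorname{Re}}

\begin{document}

\title{Non-Gaussian Schwinger-Keldysh Dynamics without a Sign Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cubic and quartic terms in the fluctuation field of a Schwinger-Keldysh effective field theory correspond to noise with weights of both signs. The cost of sampling this noise diverges as the time step is removed. We construct two Langevin equations, driven by complex Poisson kicks, that need no time step. The first carries no weight and reproduces the unequal-time correlators of any polynomial theory of first order in time, to all orders in perturbation theory. The second carries a bounded weight and is exactly equivalent to the Fokker-Planck equation of the quartic Brownian model at finite values of all four nonlinear couplings. Under one upper bound on the cubic noise coupling, we prove that this model relaxes to a unique steady state at an explicit rate. In the same range, for one particle or a weakly coupled lattice, every correlator has an unbiased estimator whose variance and mean cost are bounded independently of time and volume. The results cover the sign of the quartic noise that positivity forbids for real white noise.
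\end{abstract}
\maketitle

\section{Introduction}

A Langevin equation is useful largely because it can be sampled. With Gaussian noise all trajectories have positive probability, and in a stable system the statistical error of a local observable need not grow with time or volume. Negative weights usually destroy this property, since the signal then arises from exponentially large cancellations. This is the sign problem.

The Schwinger-Keldysh effective field theory (SKEFT) \cite{Kamenev,CGL,HLR} describes non-Gaussian noise through higher powers of the fluctuation field. Such terms also enter hydrodynamics \cite{JK}. Lin, Bu and Lei \cite{LBL} converted the quartic SKEFT of a Brownian particle into a fourth-order Fokker-Planck (FP) equation and a discrete Langevin equation with signed weights. They checked the equivalence on the equal-time second and fourth moments, to first order in the nonlinear damping $\e$ and the multiplicative noise $\e_3$. Amoretti and Brattan \cite{AB} recently derived sharp conditions for noise vertices to have a real positive completion, and gave sampling algorithms for such completions. For the model of \cite{LBL}, with temperature $T$ and quartic noise $\e_1>0$, a completion requires a time step $\delta_t\geq3\e_1/T^2$. Real positive noise is thus excluded in continuous time, in line with Pawula's theorem \cite{Pawula}.

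Complex noise avoids this obstruction. The schemes of \cite{Plimak,Drummond,BM} represent an $n$-th derivative by increments of size $\delta_t^{1/n}$, whose mean square modulus per unit time diverges as $\delta_t\to0$ for $n>2$. Funaki's process \cite{Funaki} exists in continuous time, and solves the biharmonic heat equation. Another approach keeps the signs and lets walkers cancel \cite{Booth,Voellering}. For the Wigner equation, it has recently led to a variance bound linear in time \cite{HSZ}.

In this paper we obtain three results. (A) The SKEFT, the FP equation and an unweighted continuous-time Langevin equation agree on all correlators to all orders, for any number of fields. (B) For the quartic model, a weighted Langevin equation agrees with the FP equation without any expansion in the couplings. (C) Its trajectories can be assembled into an unbiased estimator with variance and mean cost uniform in time and volume. The last result allows strong on-site nonlinearity and strong non-Gaussianity. Only the couplings between different sites, if present, must be small.

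Section \ref{sec:SK} defines the theories and their correlators. Section \ref{sec:L} constructs the two Langevin equations, and section \ref{sec:E} proves (A) and (B). Section \ref{sec:U} proves (C). Section \ref{sec:S} summarizes the results and their limits. The appendix establishes existence and relaxation for the FP equation.

\section{Schwinger-Keldysh theory and FP evolution}\label{sec:SK}

Consider fields $\D_{r,i}$, $\D_{a,i}$ on a finite set $\Lambda$ of sites, with
\begin{align}\label{Lag}
iL=-i\D_a\cdot\pd_t\D_r+H(\D_r,i\D_a).
\end{align}
Here $H(z,p)$ is a polynomial with $H(z,0)=0$. The Brownian particle of \cite{LBL} has one site and $H=h$, where
\begin{align}\label{h}
h&=Tp^2-mzp+h_4,\nonumber\\
h_4&=-\e_1p^4+\e_2zp^3+\e_3z^2p^2-\e z^3p .
\end{align}
We also consider its lattice version
\begin{align}\label{lattice}
H=\sum_ih(z_i,p_i)+\sum_{b=\{i,j\}}J_b\,h_b(z_i,z_j,p_i,p_j).
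\end{align}
Each site belongs to at most $D\geq1$ bonds $b$. Each $h_b$ is a polynomial of degree at most four that vanishes at $p=0$, with coefficients of modulus at most one. Examples are the Laplacian term $(z_j-z_i)(p_i-p_j)$ and the conserved noise $(p_i-p_j)^4/6$.

Let $\hat H=H(z,\pd_z)$, with all derivatives on the right. The FP equation is $\pd_tP=\hat H^{\rm T}P$, where T denotes the transpose. For \eqref{h} it is the equation of \cite{LBL},
\begin{align}\label{FP}
\pd_tP={}&TP''+\big[(mx+\e x^3)P\big]'-\e_1P''''\nonumber\\
&-\e_2(xP)'''+\e_3(x^2P)''.
\end{align}
Fix initial values $\D_r(0)=z^0$ with $|z_i^0|\leq R$, and times $0\leq t_1\leq\dots\leq t_n$. The FP correlator $\langle\D_{r,i_1}(t_1)\cdots\D_{r,i_n}(t_n)\rangle$ is
\begin{align}\label{G}
G=\big[e^{t_1\hat H}z_{i_1}e^{(t_2-t_1)\hat H}z_{i_2}\cdots z_{i_n}\big](z^0).
\end{align}

We first check that the path integral gives \eqref{G} to all orders. In the Ito regularization, integration over one time slice acts on an observable as
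\begin{align}\label{slice}
f(z)\mapsto e^{\delta_tH(z,\pd_w)}f(w)\big|_{w=z}.
\end{align}
Call a monomial of $H$ \emph{raising} if it has more factors of $z$ than of $p$. In \eqref{h} only the $\e$-term is raising. Multiply each raising monomial by a parameter $g$ and work modulo $g^{K+1}$. Let $d\geq1$ bound the degree of $H$ in $z$, and assign degree $1$ to $z$ and $-d$ to $g$. Polynomials of degree at most $n$ then form a finite-dimensional space, preserved by both $\hat H$ and \eqref{slice}. On this space \eqref{slice} is a matrix $1+\delta_t\hat H+O(\delta_t^2)$, whose $t/\delta_t$-th power tends to $e^{t\hat H}$. Hence the path integral equals \eqref{G} at every order in $g$, exactly in the other couplings.

Beyond perturbation theory we define the SKEFT by its operator form \eqref{G}. For this purpose we restrict to \eqref{lattice}, with
\begin{align}\label{range}
T,\ m,\ \e,\ \e_1>0,\qquad\e_3\geq0,\qquad\e_2\in\mathbb R .
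\end{align}
The appendix shows that the evolution exists, and that the perturbation series is its asymptotic expansion.

The Langevin equation of \cite{LBL} is obtained by Fourier transforming each factor in \eqref{slice}. The weight of its quartic noise is a rescaling of one sign-changing function, so its absolute integral is a number larger than one, independent of $\delta_t$. Direct reweighting therefore costs a factor exponential in $t/\delta_t$. To avoid this factor we represent the generator $\hat H$ instead of a time slice.

\section{Non-Gaussian Langevin equations in continuous time}\label{sec:L}

The observables in \eqref{G} are holomorphic. By Cauchy's formula, their derivatives are exact averages over complex displacements of finite size. Both constructions rest on this fact.

\subsection{Unweighted kicks}

Write $H$ as a drift term and a sum of vertices,
\begin{align}\label{vertices}
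H=A(z)\cdot p+\sum_\nu\prod_{l=1}^{n_\nu}\phi_{\nu l}(z)\,(v_{\nu l}\cdot p),
\end{align}
with constant vectors $v_{\nu l}$ and polynomials $\phi_{\nu l}$. For a vertex that is not raising, we distribute the factors of $z$ so that every $\phi_{\nu l}$ has degree at most one. For a raising vertex we put $g$ and all factors of $z$ in $\phi_{\nu1}$.

Give each vertex an independent Poisson clock $N_\nu$ of any fixed rate $\lambda>0$. At each ring draw phases $\theta_1,\dots,\theta_{n_\nu}$ with the nonnegative density
\begin{align}\label{density}
\frac{1+\cos(\theta_1+\dots+\theta_{n_\nu})}{(2\pi)^{n_\nu}} .
\end{align}
The Langevin equation for $Z\in\mathbb C^\Lambda$, with $Z(0)=z^0$, is
\begin{align}\label{L1}
dZ&=A(Z)\,dt+\sum_\nu w_\nu\,dN_\nu,\nonumber\\
w_\nu&=\Big(\frac2\lambda\Big)^{1/n_\nu}\sum_le^{i\theta_l}\phi_{\nu l}(Z)\,v_{\nu l},
\end{align}
where $Z$ in $w_\nu$ is taken just before the kick. Equation \eqref{density} is a positive representation, in the sense of \cite{Salcedo,Weingarten}, applied here to a jump rate.

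For integers $k_l\geq0$, the average of $\prod_le^{ik_l\theta_l}$ is $1$ if all $k_l=0$. It is $1/2$ if all $k_l=1$, and zero otherwise. Only one term of the Taylor series therefore survives in
\begin{align}\label{kick1}
\lambda\big\langle f(z+w_\nu)-f(z)\big\rangle
=\prod_l\phi_{\nu l}(z)\prod_l(v_{\nu l}\cdot\pd)f(z).
\end{align}
Thus the generator of \eqref{L1} acts on polynomials as $\hat H$, for every $\lambda$. For \eqref{h}, the cubic and quartic vertices give $\lambda\langle w^3\rangle=6\e_2z$ and $\lambda\langle w^4\rangle=-24\e_1$. These are the noise cumulants of \cite{LBL}.

\subsection{Weighted kicks}

The drift $-\e z^3$ runs away along the imaginary axis, so we use \eqref{L1} only order by order in $\e$. At finite $\e$ we attach a weight to each trajectory, an idea familiar from stochastic gauges \cite{Deuar}. We choose it so that the quartic noise suppresses the runaway.

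For real $x,\xi,\gamma$ one has
\begin{align}\label{symbol}
\re h_4(x,\gamma x+i\xi)={}&-\e_1\xi^4\nonumber\\
&-(\e_3+3\e_2\gamma-6\e_1\gamma^2)x^2\xi^2\nonumber\\
&-\gamma(\e-\e_3\gamma-\e_2\gamma^2+\e_1\gamma^3)x^4 .
\end{align}
Under \eqref{range} this is negative definite for small $\gamma>0$. Indeed, the positive part of the $x^2\xi^2$ coefficient is $O(\gamma)$, while the other two coefficients are negative and have geometric mean of order $\gamma^{1/2}$ in modulus. Fix such a $\gamma\leq m/T$. For $z_i=x_i+iy_i$ define
\begin{align}\label{Phi}
\Phi(z)=\sum_i\Big(\frac{\gamma x_i^2}2+\frac{y_i^2}{2\kappa}\Big),\qquad
q_i=\gamma x_i-\frac{iy_i}\kappa .
\end{align}
With $\xi=-y/\kappa$ we have $(z,q)=(x-i\kappa\xi,\gamma x+i\xi)$. By continuity on the circle $x^2+\xi^2=1$, we can fix a small $\kappa\in(0,1/\gamma]$ such that $\re h_4(z,q)\leq-4c|z|^4$ for some $c>0$. Hence there is $J_0>0$, depending only on $h$ and $D$, such that
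\begin{align}\label{confine}
\re H(z,q)\leq\sum_i\big(C-3c|z_i|^4\big)
\end{align}
for all complex $|J_b|\leq J_0$. We take $J_0$ small enough that the lattice version of \eqref{symbol} also stays negative definite. If the $h_b$ have degree at most three, any $J_0$ is allowed. Here and below, constants $C$ may change from line to line but never depend on $\Lambda$.

Let $V_\nu$ run over the site and bond terms of \eqref{lattice}, and put $r=\sqrt\kappa$. Let $w$ have independent components, uniform on $|w_i|=r$, at the one or two sites of $\nu$, and let it vanish elsewhere. Apply Cauchy's formula to $w\mapsto e^{-q\cdot w}f(z+w)$, with $q=q(z)$ held fixed. For entire $f$ this gives
\begin{align}\label{Cauchy}
V_\nu(z,\pd)f(z)&=V_\nu(z,q)f(z)+\big\langle\cK_\nu e^{-q\cdot w}f(z+w)\big\rangle,\nonumber\\
\cK_\nu&=\sum_{\alpha\neq0}w^{-\alpha}\,\pd_p^\alpha V_\nu(z,q),
\end{align}
where $\alpha$ is a multi-index. Define the rates
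\begin{align}\label{rates}
\lambda_\nu(z)&=1+4\sum_{\alpha\neq0}r^{-|\alpha|}\,|\pd_p^\alpha V_\nu(z,q)|,\nonumber\\
\lambda_0(z)&=c\sum_i(1+|z_i|^4).
\end{align}
With clocks $N_\nu$ of rates $\lambda_\nu(Z)$ and $W_0=1$, the second Langevin equation is
\begin{align}\label{L2}
dZ={}&\sum_\nu w\,dN_\nu,\nonumber\\
\frac{dW}W={}&\Big[H(Z,q)+\lambda_0+\sum_\nu\lambda_\nu\Big]dt\nonumber\\
&+\sum_\nu\Big(\frac{\cK_\nu e^{-q\cdot w}}{\lambda_\nu}-1\Big)dN_\nu .
\end{align}
In addition, at rate $\lambda_0(Z)$ the run is stopped and $W$ is set to zero. By \eqref{Cauchy}, the generator maps $Wf(Z)$ to $W(\hat Hf)(Z)$.

Between kicks $Z$ is constant, so \eqref{L2} can be sampled exactly. Each $\lambda_\nu$ grows at most cubically, and thus $\sum_\nu\lambda_\nu\leq C\lambda_0$. Every event is then the last one with probability at least $1/(1+C)$, and the mean number of kicks is bounded. The cubic growth and \eqref{confine} also give
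\begin{align}\label{growth}
\re H(z,q)+\lambda_0+\sum_\nu\lambda_\nu\leq\sum_i\big(C-c|z_i|^4\big).
\end{align}

\section{Equivalence Proof}\label{sec:E}

Equality of generators does not by itself imply equality of correlators, because complex trajectories may produce boundary terms at infinity. We now exclude these terms.

\subsection{All orders}

Expand the solution of \eqref{L1} as $Z=\sum_{k\leq K}g^kZ^{(k)}$. At $g=0$ the drift and the kicks are affine. Hence $Z^{(k)}$ obeys a linear equation whose source is polynomial in the lower orders. Induction on $k$ shows that $\sup_{s\leq t}|Z^{(k)}(s)|$ grows at most exponentially with the number of kicks. That number is Poisson distributed, so all moments are finite.

For a polynomial $f$, the function $u(t)=e^{t\hat H}f$ is a polynomial modulo $g^{K+1}$. Equation \eqref{kick1} is a polynomial identity and also holds modulo $g^{K+1}$. Together with the moment bound, it shows that each coefficient of $u(t-s,Z_s)$ is a martingale in $s$. Thus $\E f(Z_t)=u(t,z^0)$. Conditioning successively at $t_{n-1},\dots,t_1$ gives \eqref{G}.

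Suppose also that $H$ is local. By this we mean that each site enters a bounded number of terms of \eqref{vertices}, each involving a bounded number of sites, with bounded degrees and coefficients. Put $d_k=1+kd$ and
\begin{align}
M_i=\sum_{k\leq K}\big(1+|Z_i^{(k)}|^2\big)^{s/d_k},\qquad s\geq d_K .
\end{align}
If $Z^{(k)}$ is assigned degree $d_k$, the order $g^k$ of the drift and of each kick has degree at most $d_k$. Young's inequality then bounds the generator acting on $M_i$ by $C\sum_jM_j$, where $j$ runs over the sites that share a term with $i$. Gronwall's inequality gives $\max_i\E M_i(t)\leq Ce^{Ct}$. Since $s$ can be arbitrarily large, we have proved the following.

\emph{(A) For any polynomial $H$ with $H(z,0)=0$, the solution of \eqref{L1} satisfies
\begin{align}
\E\big[Z_{i_1}(t_1)\cdots Z_{i_n}(t_n)\big]=G
\end{align}
at every order in the raising couplings, and exactly in all others. For local $H$, the variance at each order and at fixed times is bounded independently of the volume.}

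For the Brownian particle with $\e=0$, (A) is exact for all real $\e_1,\e_2,\e_3$. It is also exact for linear lattice diffusion with the quartic stochastic vertices of \cite{JK}, none of which is raising. There the vectors $v_{\nu l}$ are lattice differences, so every trajectory conserves the total charge.

\subsection{Finite couplings}

We turn to \eqref{L2}, started at a point $z$ on a lattice of $N$ sites. From \eqref{Phi},
\begin{align}
\Phi(z+w)=\Phi(z)+\re(q\cdot w)+\Phi(w),
\end{align}
and $\Phi(w)\leq1$ for every kick. Since $|\cK_\nu|\leq\lambda_\nu/4$, a kick multiplies $|W|e^{\Phi(Z)}$ by at most $e/4$.

This leaves room for polynomial factors. Take exponents $\ell_i(s)$ with $|\ell_i|\leq L_i$, put $a_i=1+10rL_i$, and define
\begin{align}
\Omega_s=|W_s|\,e^{\Phi(Z_s)}\prod_i\big(a_i+|Z_i(s)|\big)^{\ell_i(s)} .
\end{align}
A kick changes at most two factors of the product, each by at most $e^{1/10}$. As $e^{6/5}<4$, it cannot increase $\Omega$. Between kicks \eqref{growth} gives
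\begin{align}\label{Omega}
\frac{d\ln\Omega_s}{ds}\leq\sum_i\big[C-c|Z_i|^4+\dot\ell_i\ln(a_i+|Z_i|)\big].
\end{align}
Each bracket is bounded above by a constant depending on $L_i$ and $\dot\ell_i$.

Now fix $L\geq0$ and $t>0$ with $t\geq t_n$. Let $n_i$ be the number of insertions at site $i$. Start from $\ell_i=-L$, increase $\ell_i$ at the rate $(L+n_i)/t$, and lower it by one at each insertion at $i$. Then $\ell_i(t)=0$. Each lowering divides $\Omega$ by more than the inserted factor $|Z_i|$. Integrating \eqref{Omega}, we obtain on every trajectory
\begin{align}\label{pathwise}
\Big|W_t\prod_{k=1}^nZ_{i_k}(t_k)\Big|\,e^{\Phi(Z_t)}
\leq\frac{C_nC^N\,e^{\Phi(z)}}{\prod_i(1+|z_i|)^{L}} .
\end{align}
The constants depend on $L$ and $t$, and are uniform for $t$ in compact subsets of $(0,\infty)$. Only $C_n$ depends on $n$, and $C_0=1$.

Let $\cF$ be the Hilbert space of entire functions with norm $\|f\|^2=\int|f|^2e^{-2\Phi}$. Every $f\in\cF$ obeys $|f|\leq C^N\|f\|e^\Phi$. Let $\cS\subset\cF$ consist of those $f$ for which $fe^{-\Phi}$ decays faster than any power. It contains the polynomials, and is closed under multiplication by $z_i$ and, by \eqref{Cauchy}, under differentiation.

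The appendix shows that $\hat H$ generates a semigroup on $\cF$, with $\cS$ inside its domain. For $f$ in the domain, $u(t)=e^{t\hat H}f$ solves $\pd_tu=\hat Hu$ pointwise. Therefore $W_su(t-s,Z_s)$ is a local martingale. It is bounded, by \eqref{Omega} with $\ell_i=0$, so it is a martingale and
\begin{align}\label{FK}
(e^{t\hat H}f)(z)=\E\big[W_tf(Z_t)\big].
\end{align}
By \eqref{pathwise} with arbitrary $L$, the right hand side lies in $\cS$ for $t>0$. We may thus multiply it by $z_i$ and apply \eqref{FK} again. The Markov property then extends \eqref{FK} to any number of insertions.

It remains to compare with the FP equation on the real axis. For $f\in\cS$, the choice $\ell_i=-L$ shows that $u$ and its time derivatives stay bounded in $\cS$ down to $t=0$. For real $x$, the function $u(t,x)e^{-\gamma x^2/2}$ is therefore of Schwartz class and smooth in $t$. So $u$ is also the solution of $\pd_tu=\hat Hu$ in $L^2(e^{-\gamma x^2}dx)$, which is unique by the appendix. The FP evolution in $L^2(e^{\gamma x^2}dx)$ is the transpose of this one. We conclude:

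\emph{(B) Assume \eqref{range} and $|J_b|\leq J_0$. The correlators of the FP equation exist at all times, and \eqref{L2} gives
\begin{align}
G=\E\big[W_{t_n}Z_{i_1}(t_1)\cdots Z_{i_n}(t_n)\big].
\end{align}
The random variable in brackets is bounded.}

\section{Long Times and Large Volumes}\label{sec:U}

The bound in (B) grows with time and volume. To remove this growth we use relaxation. The appendix proves that a single particle relaxes to a unique steady state, with spectral gap at least
\begin{align}\label{mu}
\mu=\frac m2-\frac{\max(\e_2-2T,0)^2}{16\e_1},
\end{align}
provided $\mu>0$, that is,
\begin{align}\label{gapcond}
\e_2<2T+\sqrt{8m\e_1}.
\end{align}
We assume \eqref{range} and \eqref{gapcond} throughout this section.

We will evolve the observable backward in steps, sampling only the sites on which it still depends. The backward exploration is borrowed from perfect simulation of positive processes \cite{FFG}. The expansion in bonds follows the cluster expansion of \cite{Yarotsky}. Averaging over a population to exploit a gap is the mechanism of \cite{Booth,LimWeare}.

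\subsection{One time step}

The space $\cF$ is a tensor product of one-site spaces. On one site write $\Phi=\beta|z|^2+\beta'\re z^2$, with $\beta=(\gamma+1/\kappa)/4$ and $\beta'=(\gamma-1/\kappa)/4$. The reproducing kernel is
\begin{align}
\psi_z(\zeta)=\frac{2\beta}\pi\,e^{2\beta\zeta\bar z+\beta'\zeta^2+\beta'\bar z^2}.
\end{align}
It satisfies $\langle\psi_z|f\rangle=f(z)$, $\|\psi_z\|^2=(2\beta/\pi)e^{2\Phi(z)}$ and $f=\int\psi_zf(z)e^{-2\Phi}d^2z$.

On $N$ sites, draw the $z_i$ independently with density $\pi^{-1}(1+|z_i|^2)^{-2}$. Run \eqref{L2} from $z$ for a time $\tau$, and set
\begin{align}\label{rankone}
\tilde U=W_\tau e^{-2\Phi(z)}\bigotimes_i\pi(1+|z_i|^2)^2\,|\psi_{z_i}\rangle\langle\psi_{Z_i(\tau)}| .
\end{align}
By \eqref{FK} and by \eqref{pathwise} with $L=4$,
\begin{align}\label{Ubound}
\E\tilde U=e^{\tau\hat H},\qquad\|\tilde U\|\leq C_\tau^N .
\end{align}
Insertions inside the step are included by multiplying $W_\tau$ with the corresponding $Z_{i_k}(t_k)$. This multiplies the bound by $C_n$.

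Consider first an isolated site, with $S=e^{\tau\hat h}$. Let $\tilde S$ be the average of $M$ independent copies of \eqref{rankone}. Each copy has rank one, so its Hilbert-Schmidt norm is at most $C_\tau$. Therefore $\E\|\tilde S-S\|^2\leq C_\tau^2/M$. Split the identity as $\Pi+Q$, where $\Pi f=f(0)$. Relaxation implies that $\|S\|$ is bounded in $\tau$ and that $\|QS\|\to0$, since $Q$ annihilates constants. For any $\eta>0$ we can thus choose first $\tau$ and then $M$ so that
\begin{align}\label{site}
\E\|Q\tilde S\|^2\leq\eta^2,\qquad\E\|\Pi\tilde S\|^2\leq C_*^2 .
\end{align}
Here $\Pi\tilde S$ is regarded as a map to $\mathbb C$, and $C_*\geq1$ does not depend on $\eta$.

Next consider the bonds. For a set $I$ of bonds, let $U(I)$ be the evolution over the step with all other $J_b$ set to zero. Inclusion and exclusion give
\begin{align}\label{incl}
e^{\tau\hat H}=\sum_I\mathcal T(I),\quad
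\mathcal T(I)=\sum_{I'\subset I}(-1)^{|I\setminus I'|}U(I').
\end{align}
Let $V(I)$ be the set of endpoints of $I$. The operator $\mathcal T(I)$ acts as $S$ on each site outside $V(I)$, and factorizes over the connected components of $I$. Each component annihilates the constant function, because $U(I')1=1$. Hence, on an observable depending only on a set $X$ of sites, only those $I$ contribute whose components all touch $X$.

The evolution is holomorphic in the couplings. For a holomorphic function $\varphi$, the difference $\varphi(J)-\varphi(0)$ is the average of $\varphi(j)J/(j-J)$ over $|j|=J_0$. We therefore draw $j_b$ uniformly on this circle for each $b\in I$. We then sample \eqref{rankone} on $V(I)$ with these couplings, and multiply by $\prod_{b\in I}J_b/(j_b-J_b)$. The result $\tilde{\mathcal T}(I)$ is an unbiased estimate of $\mathcal T(I)$ on $V(I)$. If all $|J_b|\leq J_*\leq J_0/2$, its norm is at most $(2J_*C_\tau^2/J_0)^{|I|}$, where we take $C_\tau\geq1$.

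Extending the observable to a new site multiplies its norm by $\|1\|$, and at most $|I|$ sites are new. For small enough $J_*$ we therefore have
\begin{align}\label{bond}
\max(1,\|1\|)^{|I|}\,\|\tilde{\mathcal T}(I)\|\leq\eta^{|I|}.
\end{align}
All these choices can be made uniformly for step lengths between $\tau$ and $2\tau$.

\subsection{The estimator}

Cut $[0,\max(t_n,\tau)]$ into steps of length $\tau$, except that the earliest has length between $\tau$ and $2\tau$. We maintain an active set $X$ and a function $F$ of the sites in $X$, whose norm is taken over those sites. At the final time $X$ is empty and $F=1$. With $\rho=1/(8D)$, a backward step without insertions is as follows.
\begin{enumerate}
\item Open each bond independently with probability $\rho$. Let $I$ be the union of the open clusters touching $X$. Only these clusters and their boundaries need to be generated.
\item Put each site of $X\setminus V(I)$ into a set $Y$ independently with probability $\rho$.
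\item Apply $\tilde{\mathcal T}(I)$ on $V(I)$, $Q\tilde S$ on each site of $Y$, and $\Pi\tilde S$ on each remaining site of $X$. All these operators are sampled independently.
\item Divide by the probability $\Pr(\omega)$ of $\omega=(I,Y)$. Call the result $F'$, and set $X'=V(I)\cup Y$.
\end{enumerate}
In a step with insertions, first add their sites to $X$. Such a site, if outside $V(I)$, is exempt from the splitting into $Q$ and $\Pi$. It receives its own copy of \eqref{rankone} with the insertions and stays active. Insertions inside $V(I)$ are included in $\tilde{\mathcal T}(I)$. At time zero the output is $\tilde G=F(z^0)$.

By \eqref{incl} and $S=\Pi S+QS$, each step reproduces the exact evolution on average. Hence $\E\tilde G=G$.

We now bound the variance. Put $|\omega|=|I|+|Y|$. The event $\omega$ requires at most $D(|X|+|I|)$ bonds to be closed and at most $|X|$ sites to stay out of $Y$. Since $(1-\rho)^{D+1}\geq1/2$,
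\begin{align}\label{prob}
\Pr(\omega)\geq2^{-|X|}(\rho/2)^{|\omega|}.
\end{align}
Choose
\begin{align}
\Theta=\max\Big(4C_*^2,\ \sup_{|z|\leq R}\|\psi_z\|^2\Big),\qquad\eta=\frac\rho{2\Theta}.
\end{align}
This fixes $\tau$, $M$ and $J_*$, in that order. Using $|X'|\leq2|\omega|$ with \eqref{site}, \eqref{bond} and \eqref{prob}, we find
\begin{align}\label{super}
&\E\big[\Theta^{|X'|}\|F'\|^2\,\big|\,X,F\big]\nonumber\\
&\quad\leq\|F\|^2C_*^{2|X|}\sum_\omega\frac{(\eta\Theta)^{2|\omega|}}{\Pr(\omega)}\nonumber\\
&\quad\leq\|F\|^2(4C_*^2)^{|X|}\sum_\omega\Pr(\omega)\Big(\frac{2\eta\Theta}\rho\Big)^{2|\omega|}\nonumber\\
&\quad\leq\Theta^{|X|}\|F\|^2 .
\end{align}
So $\Theta^{|X|}\|F\|^2$ does not increase in the mean. A step with insertions adds at most $n$ sites to $X$ and to $X'$, and multiplies the operator norms by a constant. It changes \eqref{super} by a constant factor, and there are at most $n$ such steps. Finally $|F(z^0)|^2\leq\Theta^{|X|}\|F\|^2$. Thus $\E|\tilde G|^2$ is bounded independently of the number of steps and of $\Lambda$.

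We next bound the cost. Every bond of $I$ ends an open path of distinct bonds starting in $X$. Hence $\E|I|\leq|X|\sum_{k\geq1}(D\rho)^k=|X|/7$, and
\begin{align}\label{subcritical}
\E|X'|\leq\Big(\frac18+\frac27\Big)|X|\leq\frac{|X|}2 .
\end{align}
Steps with empty $X$ and no insertion are skipped. The mean number of sites visited, summed over all steps, is therefore $O(n)$. The function $F$ is always a product over sites, and each factor is a combination of $1$ and at most $M$ kernels $\psi_z$. Updating a factor takes $O(M^2)$ evaluations. Each run of \eqref{L2} has a bounded mean number of kicks. Counting arithmetic operations, elementary functions and random numbers at unit cost, we arrive at the main result.

\emph{(C) Assume \eqref{range} and \eqref{gapcond}. There is $J_*>0$, depending only on $h$, $D$ and $R$, such that for $|J_b|\leq J_*$
\begin{align}
\E\tilde G=G,\qquad\E|\tilde G|^2\leq C_n,\qquad\E[\text{cost}]\leq C_n .
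\end{align}
The constant $C_n$ is independent of $\Lambda$ and of the sites and times of the insertions. For the single Brownian particle no smallness condition is needed.}

A root mean square error $\delta$ therefore costs $O(\delta^{-2})$, at any time and in any volume.

The same estimator reaches the steady state. Shift all insertion times by a large $s$. By \eqref{subcritical}, the active set survives to the earliest step with probability $O(2^{-s/\tau})$. Otherwise $\tilde G$ does not depend on $z^0$ and is unchanged by increasing $s$. The Cauchy-Schwarz inequality and the variance bound show that $G$ converges, with error $O(2^{-s/2\tau})$, to a limit independent of $z^0$.

Likewise, as $\Lambda$ exhausts an infinite lattice, the probability that the exploration reaches its boundary tends to zero. The infinite-volume steady-state correlators thus exist. Continuing the backward steps until $X$ is empty estimates them without bias.

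\section{Summary and Outlook}\label{sec:S}

We gave two continuous-time stochastic formulations of the non-Gaussian SKEFT. The unweighted one extends the equivalence tested in \cite{LBL} to all unequal-time correlators, all orders and all polynomial theories of the form \eqref{Lag}. The weighted one holds at finite values of all the quartic couplings. Neither has a time step, so the ambiguous joint limit of $\delta_t$ and $\e_{1,2}$ noted in \cite{LBL} does not arise. Under \eqref{gapcond} we proved relaxation to a unique steady state and removed the growth of the sampling error with time and volume.

These results are consistent with the bounds of \cite{AB}. The complex kicks are a means of computing correlators, and they do not make the solution of \eqref{FP} positive. They show that a theory with no real positive white noise can still be sampled at the usual Monte Carlo rate.

Some limits remain. We have not optimized the constants, which may be large, and we report no simulations. Result (C) needs a gapped single site and weak bonds, so it does not reach conserved modes, critical points or the spatial continuum limit. Result (A) covers lattice hydrodynamics, but its variance bound grows with time. An estimator for a conserved density that is uniform in time would be the natural next step.

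\appendix

\section{FP evolution with non-vanishing $\e$}

\emph{Existence.} We use weighted spaces of entire functions, a standard tool for non-self-adjoint operators \cite{Sjostrand}. We need the following facts from chapters VI, VII and IX of \cite{Kato}. A densely defined closed sectorial form defines an m-sectorial operator, whose negative generates a holomorphic semigroup. The resolvent is compact if the form domain is compactly embedded. If the form depends holomorphically on parameters, with fixed domain, then so do the resolvent and its contour integral, the semigroup.

Write $\hat H=\sum_\alpha H_\alpha(z)\pd^\alpha$. For $f_1\in\cS$ and $f\in\cF$, integration by parts with $\pd\bar f_1=0$ gives
\begin{align}\label{form}
\int\bar f_1(\hat Hf)\,e^{-2\Phi}&=\int\sigma\,\bar f_1f\,e^{-2\Phi},\nonumber\\
\sigma&=e^{2\Phi}\sum_\alpha(-\pd)^\alpha\big(H_\alpha e^{-2\Phi}\big).
\end{align}
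Since $2\pd_i\Phi=q_i$, the polynomial $\sigma$ equals $H(z,q)$ up to terms of degree at most two. By \eqref{confine}, both $-\re\sigma$ and $|\sigma|$ are comparable to $\sum_i|z_i|^4$ at infinity. Minus the right hand side of \eqref{form} is therefore a closed sectorial form on the functions $f\in\cF$ with $\int|z|^4|f|^2e^{-2\Phi}<\infty$. This domain is dense, and it is compactly embedded by Montel's theorem.

We obtain a holomorphic semigroup with compact resolvent and
\begin{align}\label{norm}
\|e^{t\hat H}\|\leq e^{t\sup\re\sigma}.
\end{align}
Taking $f_1$ to be a reproducing kernel in \eqref{form} shows that the generator acts pointwise as $\hat H$. The same equation shows that $\cS$ lies in its domain. The semigroup is holomorphic in the $J_b$. So are products with insertions acting on $\cS$, since the bounds of section \ref{sec:E} are uniform in $J_b$.

The real axis is treated in the same way. Multiply by $e^{-\gamma x^2/2}$ and apply the unitary Bargmann transform, under which $x\to(z+\pd)/\sqrt2$ and $\pd_x\to(\pd-z)/\sqrt2$. The operator $\hat H$ on $L^2(e^{-\gamma x^2}dx)$ becomes a polynomial differential operator on the space with $\Phi=|z|^2/2$. The quartic part of $\re\sigma$ is now \eqref{symbol}, or its lattice version, at $x-i\xi=\sqrt2z$. It is negative definite, so the same conclusions hold. By transposition the FP equation is well posed in $L^2(e^{\gamma x^2}dx)$, with compact resolvent.

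\emph{Perturbation series.} Multiply $h_4$ and all $J_b$ by $g\in(0,1]$. The remaining part of $h$ obeys
\begin{align}
\re(Tq^2-mzq)=\gamma(T\gamma-m)x^2-\Big(\frac T{\kappa^2}+\frac m\kappa\Big)y^2\leq0 .
\end{align}
Hence \eqref{norm} is uniform in $g$. For a polynomial $f$, let $u_K$ be the perturbative solution through order $g^K$. Then $(\pd_t-\hat H)u_K$ is $g^{K+1}$ times a polynomial. Duhamel's formula gives $e^{t\hat H}f-u_K=O(g^{K+1})$ in $\cF$.

The same estimate holds with $\Phi$ replaced by $\theta\Phi$ for $\theta\leq1$ close to one, because negative definiteness is an open condition. Multiplication by $z_i$ is bounded from one such space to any with larger $\theta$. Using a larger $\theta$ on each earlier time interval, we find that the series of section \ref{sec:SK} is asymptotic to \eqref{G} at fixed times and fixed $\Lambda$.

\emph{Relaxation.} Take one site. Let $P$ be an eigenfunction of the FP operator with eigenvalue $E$ and $\int P=0$. The last condition is automatic if $E\neq0$. The function $Pe^{\gamma x^2/2}$ lies in the form domain, which is the domain of the harmonic oscillator. Thus $P$, $P'$ and $P''$ are square integrable with a Gaussian weight, and $\Gamma(x)=\int_{-\infty}^xP$ has Gaussian decay. Integrating \eqref{FP} once gives
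\begin{align}
E\Gamma={}&T\Gamma''+(mx+\e x^3)\Gamma'-\e_1\Gamma''''\nonumber\\
&-\e_2(x\Gamma')''+\e_3(x^2\Gamma')' ,
\end{align}
where the decay excludes an integration constant. Multiply by $\bar\Gamma$ and integrate by parts. In unweighted $L^2$ norms,
\begin{align}\label{energy}
\re E\,\|\Gamma\|^2={}&-\e_1\|\Gamma''\|^2-\Big(T-\frac{\e_2}2\Big)\|\Gamma'\|^2\nonumber\\
&-\e_3\|x\Gamma'\|^2-\frac12\int(m+3\e x^2)|\Gamma|^2 .
\end{align}
Drop the $\e_3$ and $\e$ terms and Fourier transform. The minimum of $\e_1k^4+(T-\e_2/2)k^2+m/2$ over real $k$ is the number $\mu$ of \eqref{mu}. Hence $\re E\leq-\mu$.

Suppose $\mu>0$. Zero is an eigenvalue because $\hat h1=0$. By \eqref{energy}, no nonzero stationary solution has $\int P=0$, so the normalized steady state $P_\infty$ is unique. There is no Jordan block at zero, since every function in the range of the FP operator has zero integral.

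The generalized eigenfunctions of $\hat h$ in $\cF$ lie in $\cS$, by \eqref{FK} and \eqref{pathwise}. They therefore restrict to generalized eigenfunctions on the real axis. So in $\cF$ too, zero is a simple eigenvalue and all others have $\re E\leq-\mu$. For a holomorphic semigroup the spectrum determines the decay rate. For every $\mu'<\mu$ we conclude that
\begin{align}
\Big\|e^{t\hat h}f-\int P_\infty f\,dx\Big\|\leq Ce^{-\mu't}\|f\|,\qquad f\in\cF .
\end{align}
This is the relaxation used in section \ref{sec:U}.

\end{document}
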